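\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\W}{\mathcal{W}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\dr}{\mathrm{d}}

\begin{document}
\title{Sloshing with arbitrary corners:\\ Eigenvalue asymptotics beyond the second term}
\author{Claude}
\date{Autonomous unpublished manuscript}
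\maketitle

\begin{abstract}
We study large eigenvalues of the two-dimensional sloshing problem. Levitin, Parnovski, Polterovich and Sher found two terms of their asymptotics for a flat free surface and acute corners. We show that the same formula holds for a curved free surface and all angles in $(0,2\pi)$. For smooth free surfaces we then compute the next terms in closed form. They consist of a curvature term at each corner and of non-local terms, one of which alternates with the number of the eigenvalue. We also prove two-term formulae when Dirichlet conditions are imposed on the walls or on parts of them. In particular, two conjectures of the above authors are confirmed.
\end{abstract}
\tableofcontents

\section{Introduction and main results}
\subsection{The sloshing problem}
Let $\Omega\subset\mathbb C$ be a bounded simply connected Lipschitz domain. Two distinct points $A,B\in\partial\Omega$, the \emph{corners}, divide the boundary into the \emph{sloshing surface} $S$, of length $L$, and the \emph{walls} $\W$. We parametrise $S$ by the arc length $s\in(0,L)$ measured from $A$, with $\Omega$ on the left. Throughout the paper, the closure of $S$ is a $C^2$ arc and $\W$ has one-sided tangents at the corners. The interior angles at $A$ and $B$ are denoted by $\alpha,\beta\in(0,2\pi)$.

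The sloshing problem is
\begin{equation}\label{eq:slosh}
\Delta u=0\ \text{ in }\Omega,\qquad \partial_nu=0\ \text{ on }\W,\qquad \partial_nu=\lambda u\ \text{ on }S,
\end{equation}
understood weakly in $H^1(\Omega)$. When $S$ is a horizontal segment, its eigenvalues are proportional to the squared frequencies of standing waves in a canal with cross-section $\Omega$; see \cite{FK} for the history of the subject. We list the eigenvalues with multiplicities, $0=\lambda_1<\lambda_2\le\dots\nearrow\infty$, and choose real eigenfunctions $u_k$ whose traces form an orthonormal basis of $L^2(S)$.

\subsection{Asymptotics of the sloshing eigenvalues}
Define the \emph{quasi-frequencies} $\sigma_k$ and the remainder $r(k)$ by
\begin{equation}\label{eq:sigma}
\sigma_kL=\pi\Big(k-\frac12\Big)-\frac{\pi^2}{8}\Big(\frac1\alpha+\frac1\beta\Big),\qquad r(k)=(\lambda_k-\sigma_k)L .
\end{equation}
Let $\beta\le\alpha$. Confirming a conjecture of Fox and Kuttler \cite{FK}, Levitin, Parnovski, Polterovich and Sher \cite[Theorem 1.1]{LPPS} proved that $r(k)=o(1)$ if $S$ is a segment, $\W$ is $C^1$ near the corners and $\alpha<\pi/2$. For walls which are straight near the corners they obtained $r(k)=O(k^{1-\pi/(2\alpha)})$. They also treated right angles under a one-sided condition on the walls, and conjectured that $r(k)=o(1)$ for all angles up to $\pi$ \cite[Remark 1.9]{LPPS}. Earlier results concern two right angles, for which further terms involving the curvature are known \cite{Davis65,Davis69,Ursell}, and a half-plane with an aperture \cite{Davis70,TT}.

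The strongest related results that we know of are for the pure Steklov problem on curvilinear polygons. By reflection, a Steklov corner of angle $2\alpha$ plays the role of a sloshing corner of angle $\alpha$, so this setting corresponds to $\alpha<\pi$. Polygons with angles below $\pi$ were studied in \cite{LPPS2}. Galkowski, Malagutti and Wang \cite[Theorem 1.3]{GMW} recently covered all piecewise smooth Lipschitz domains. If the largest angle is $2\alpha$, they approximate the eigenvalues up to $O(k^{-1+\epsilon})$ by an explicit model, and up to $O(k^{-\pi/\alpha+\epsilon})$ by a model whose scattering matrices depend on the jets of the boundary at the corners. Galkowski and Wang \cite{GW} showed, using domains with holes, that local information about the boundary cannot in general give an error $o(k^{-\pi/\alpha})$.

Our first result covers every angle that a Lipschitz domain can have.

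\begin{theorem}\label{thm:main}
For all $\alpha,\beta\in(0,2\pi)$, the eigenvalues of \eqref{eq:slosh} satisfy
\[
\lambda_kL=\pi\Big(k-\frac12\Big)-\frac{\pi^2}{8}\Big(\frac1\alpha+\frac1\beta\Big)+o(1),\qquad k\to\infty .
\]
In particular, only finitely many of them can be multiple.
\end{theorem}

\subsection{Further terms of the asymptotics}
Our second result evaluates the remainder, including its non-local part. Assume now that $\overline S$ is $C^\infty$ and that $\W$ is $C^3$ near the corners. We say that \emph{the corners are straight} if both $S$ and $\W$ are line segments near $A$ and near $B$. Put
\[
\mu_\alpha=\frac{\pi}{2\alpha},\qquad a_\alpha=\frac{\sqrt{\mu_\alpha}}{\Gamma(1-\mu_\alpha)} .
\]

Let $\zeta_A$ be the conformal map of $\Omega$ onto the sector $\{0<\arg\zeta<\alpha\}$ which sends $A$ to $0$ and $B$ to $\infty$, normalised by $\zeta_A(s)\sim s$ on $S$ as $s\to0$. Let $\zeta_B$ be the anticonformal map onto $\{0<\arg\zeta<\beta\}$ which sends $B$ to $0$ and $A$ to $\infty$, with $\zeta_B(s)\sim L-s$ as $s\to L$. The functions $\zeta_A^{\mu_\alpha}$ and $\bar\zeta_B^{-\mu_\beta}$ map $\Omega$ conformally onto the same quadrant, with the same images of $A$ and $B$. Hence there is a constant $D>0$ such that
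\begin{equation}\label{eq:D}
\bar\zeta_B^{-\mu_\beta}=D\,\zeta_A^{\mu_\alpha}.
\end{equation}

Let $\kappa_S$ and $\kappa_\W$ be the curvatures of $S$ and $\W$ at $A$, with the sign for which a disc has positive curvature. By Lemma \ref{lem:conf} below, $\zeta_A(s)=s+Q_A(s)+O(s^{1+2\gamma})$ for every $\gamma<\min(1,\pi/\alpha)$, where
\begin{equation}\label{eq:Q}
\begin{aligned}
Q_A(s)&=b_As^2+c_As^{1+\pi/\alpha},& b_A&=\frac{\kappa_\W+\kappa_S\cos\alpha}{2\sin\alpha},&&\text{if }\alpha\ne\pi,\\
Q_A(s)&=b_As^2\log s+c_As^{2},& b_A&=\frac{\kappa_S-\kappa_\W}{2\pi},&&\text{if }\alpha=\pi .
\end{aligned}
\end{equation}
If the corners are straight, the error in this expansion is $O(s^{1+2\pi/\alpha})$. The real number $c_A$ is thus uniquely determined if $\alpha>\pi/2$ or the corners are straight; otherwise we put $c_A=0$. The constants $c_A$ and $D$ depend on the global shape of $\Omega$. With $\gamma_E$ denoting Euler's constant, set
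\[
T_A(\sigma)=\begin{dcases}
-\frac{\pi^2+2\alpha^2}{24\alpha^2}\,\frac{\kappa_\W+\kappa_S\cos\alpha}{\sigma\sin\alpha}-\frac{\pi c_A}{\Gamma(-\mu_\alpha)^2}\,\sigma^{-\pi/\alpha},&\alpha\ne\pi,\\
-\frac{\kappa_\W-\kappa_S}{8\pi\sigma}\Big(\log(4\sigma)+\gamma_E-\frac43\Big)-\frac{c_A}{4\sigma},&\alpha=\pi .
\end{dcases}
\]
Define $Q_B$ and $T_B$ in the same way, using $\beta$, $\zeta_B$, $L-s$ and the curvatures at $B$.

\begin{theorem}\label{thm:three}
Suppose that $\overline S$ is $C^\infty$, that $\W$ is $C^3$ near the corners, and that $0<\beta\le\alpha<2\pi$. Then for every $\gamma<\min(1,\pi/\alpha)$,
\begin{equation}\label{eq:three}
r(k)=T_A(\sigma_k)+T_B(\sigma_k)+(-1)^k\,2\pi a_\alpha a_\beta D\,\sigma_k^{-\mu_\alpha-\mu_\beta}+O(k^{-2\gamma}).
\end{equation}
If the corners are straight, the error is $O(k^{-\pi/\alpha-\gamma})$.
\end{theorem}

One can always take $\gamma>1/2$, so \eqref{eq:three} determines $\lambda_k$ up to $o(1/k)$ for all angles. It also gives the following improvement of the bound $O(k^{1-\pi/(2\alpha)})$.

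\begin{corollary}\label{cor:sharp}
If, in Theorem \ref{thm:three}, the corners are straight, then $r(k)=O(k^{-\pi/\alpha})$. If $\Omega$ is a triangle with side $S$, $\beta<\alpha$ and $\mu_\alpha\notin\mathbb N$, then $k^{\pi/\alpha}r(k)$ has a finite negative limit.
\end{corollary}

The limit is computed in Appendix \ref{app:ex}.

\begin{remark}
The error in Theorem \ref{thm:three} is $o(k^{-\pi/\alpha})$ whenever $\alpha>\pi/2$ or the corners are straight. In these cases the expansion passes the threshold of \cite{GMW,GW}. For curved corners with $\alpha\le\pi/2$ it does not; what is new there is the explicit coefficient of $1/k$ for acute angles. The non-local terms attached to a corner vanish if its angle is $\pi/(2q)$, $q\in\mathbb N$, in agreement with the exponentially small remainders found for such angles in \cite{LPPS}.
\end{remark}

\subsection{Eigenvalue asymptotics for problems with Dirichlet conditions}
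Divide $\W$ into finitely many arcs, and impose on each of them either the Dirichlet or the Neumann condition. For $V\in\{A,B\}$ put $\iota_V=1$ if the arc adjacent to $V$ carries the Dirichlet condition, and $\iota_V=-1$ otherwise.

\begin{theorem}\label{thm:mixed}
Let $\Omega$ be as in Theorem \ref{thm:main}, and suppose that the angle at each corner with $\iota_V=-1$ is less than $\pi$. Then the eigenvalues of this mixed problem satisfy
\[
\lambda_kL=\pi\Big(k-\frac12\Big)+\frac{\pi^2}{8}\Big(\frac{\iota_A}\alpha+\frac{\iota_B}\beta\Big)+o(1).
\]
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:mixed} contain the conjectures in \cite[Remarks 1.9 and 1.15]{LPPS}. For a half-plane with Dirichlet walls the corresponding formula is due to Kulczycki, Kwa\'snicki, Ma\l ecki and St\'os \cite{KKMS}.

\subsection{Outline of the approach}
As in \cite{LPPS}, we glue two of Peters' sloping beach solutions \cite{Peters} along a common plane wave. We transplant them by the global maps $\zeta_A$ and $\zeta_B$. The Neumann condition then holds exactly, and the slowly decaying tails of the solutions need not be cut off. The defect of the resulting quasimodes, measured in a dual energy norm, tends to zero for all angles below $2\pi$.

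To prove that no eigenvalue is missed and that the numbering is right, we regard the quasimodes as the columns of an operator from $\ell^2$ to $L^2(S)$. This operator is semi-Fredholm, and up to a compact operator it depends only on the angles. Its index is found by moving both angles to $\pi/2$.

Finally, we show that the Rayleigh quotient of a quasimode approximates the eigenvalue well enough to give \eqref{eq:three}. The quotient reduces to integrals of the model solutions, which we evaluate exactly.

\subsection{Plan of the paper}
Quasimodes are constructed in Section \ref{sec:quasi}, and their completeness is established in Section \ref{sec:compl}. Theorem \ref{thm:three} is proved in Section \ref{sec:three}, and Theorems \ref{thm:main} and \ref{thm:mixed} in Section \ref{sec:general}. Appendices \ref{app:model}--\ref{app:conf} contain the proofs of the facts about model solutions and conformal maps. Appendix \ref{app:ex} gives examples.

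\section{Construction of quasimodes}\label{sec:quasi}
Positive constants $C,c$, and the constants implicit in $O$, $\lesssim$ and $\asymp$, do not depend on $k$. We write $f=O_*(h)$ if $|x|^n|\nabla^nf(x)|\le C_nh(x)$ for all $n\ge0$. If $f=O_*(x^m)$ at infinity, integrals of $f(x)\er^{\pm\ir x}$ over $(0,\infty)$ are understood as limits with the factor $\er^{-\epsilon x}$, $\epsilon\downarrow0$, or equivalently by repeated integration by parts at infinity.

\subsection{The sloping beach problem}
Put $\chi_\alpha=\frac\pi4(1-\mu_\alpha)$, $P_\alpha(\zeta)=\er^{\ir(\zeta-\chi_\alpha)}$ and $\delta_\alpha=\frac14\min(\alpha,1)$. Sectors are taken on the Riemann surface of the logarithm.

\begin{theorem}\label{thm:model}
Let $0<\alpha<2\pi$ and $0<\gamma<\min(1,2\mu_\alpha)$. There is a function $\Phi_\alpha$, independent of $\gamma$ and holomorphic for $-\delta_\alpha\le\arg\zeta\le\alpha+\delta_\alpha$, with the following properties.
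\begin{enumerate}
\item[(i)] $\Im\Phi_\alpha=0$ for $\arg\zeta=\alpha$, and $\Im\Phi_\alpha'=\Re\Phi_\alpha$ for $\arg\zeta=0$.
\item[(ii)] $\Phi_\alpha(\zeta)=\sqrt{\mu_\alpha}+O(|\zeta|^\gamma)$ as $\zeta\to0$.
\item[(iii)] As $\zeta\to\infty$, the expansion $\ir a_\alpha\zeta^{-\mu_\alpha}+O(|\zeta|^{-\mu_\alpha-\gamma})$ holds for $\Psi_\alpha:=\Phi_\alpha-P_\alpha$ in the sector $|\arg\zeta|\le\delta_\alpha$, and for $\Phi_\alpha$ itself in every sector $0<\delta'\le\arg\zeta\le\alpha+\delta_\alpha$.
\item[(iv)] The function $R_\alpha(x):=\Re\Psi_\alpha(x)$, $x>0$, is $O_*((1+x)^{-1-\mu_\alpha})$, and
\[
R_\alpha(x)=-a_\alpha\mu_\alpha x^{-1-\mu_\alpha}+O_*(x^{-1-\mu_\alpha-\gamma}),\qquad x\ge1 .
\]
The map $\alpha\mapsto(1+x)R_\alpha$ is continuous with values in $L^\infty(0,\infty)$, and $R_{\pi/2}=0$.
\end{enumerate}
\end{theorem}

By Cauchy's estimates, (ii) and (iii) may be differentiated in smaller sectors. The function $\Phi_\alpha$ is Peters' solution \cite{Peters}; for acute angles, remainder bounds were worked out in \cite[Appendix A]{LPPS}. Since we need all angles and the exact constants, we give a proof in Appendix \ref{app:model}.

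Write $\phi_\alpha(x)=\Re\Phi_\alpha(x)=\cos(x-\chi_\alpha)+R_\alpha(x)$ for $x>0$. Let $\ell$ be any ray from the origin with argument in $(0,\delta_\alpha)$, and define
\begin{equation}\label{eq:J}
J_\alpha[Q]=\Im\int_\ell Q\,P_\alpha'\,\Phi_\alpha'\,\dr\zeta-\int_0^\infty Q'R_\alpha\phi_\alpha\,\dr x,\qquad J_\alpha(t)=J_\alpha[\zeta^{1+t}].
\end{equation}
The function $J_\alpha(t)$ is analytic for $0<t<2\mu_\alpha+1$. The following identities, proved in Appendix \ref{app:int}, give the coefficients in \eqref{eq:three}.

\begin{proposition}\label{prop:int}
For all $\alpha\in(0,2\pi)$,
\[
\int_0^\infty x^{\mu_\alpha-1}\phi_\alpha\,\dr x=\alpha a_\alpha,\qquad
J_\alpha(2\mu_\alpha)=\frac{\pi}{2\Gamma(-\mu_\alpha)^2},\qquad J_\alpha(1)=\frac{\pi^2+2\alpha^2}{24\alpha^2}.
\]
Moreover, $J_\pi'(1)=\frac18\big(\frac43-\gamma_E-\log4\big)$.
\end{proposition}

\subsection{Coordinates near the sloshing surface}
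\noindent\textbf{Convention.} \emph{Until Section \ref{sec:general} the walls are $C^3$ near the corners. By the smooth case we mean that, in addition, $\overline S$ is $C^\infty$.}
\smallskip

Let $Z$ be the Euclidean complex coordinate and $Z(s)$ the arc length parametrisation of $S$. Continue it slightly past the ends with the same smoothness, linearly if the corners are straight. We use a standard almost analytic extension. Fix a large integer $N$, depending on the angles, and a complex-valued $\varrho\in C_0^\infty(\mathbb R)$ with $\int t^n\varrho\,\dr t=\ir^n$ for $0\le n\le N$. Put
\[
Z(s+\ir y)=\int Z(s+ty)\varrho(t)\,\dr t .
\]
This defines a coordinate $z=s+\ir y$ in a neighbourhood of $\overline S$. The moments of $(1+\ir t)\varrho$ of order less than $N$ vanish. Therefore, by Taylor's formula, with $\db=\partial/\partial\bar Z$,
\begin{equation}\label{eq:dbarz}
\db z=o(|y|)\ \text{ uniformly in }s,\qquad \db z=O(|y|^N)\ \text{ in the smooth case.}
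\end{equation}

Let $d$ be the distance to $\{A,B\}$, and let $\theta=\alpha^{-1}\arg\zeta_A=\beta^{-1}\arg\zeta_B$. For a small fixed $\theta_0>0$, the set $\Lambda=\{0\le\theta<\theta_0\}$ is a thin lens adjacent to $S$, on which $z$ is defined.

\begin{lemma}\label{lem:conf}
Let $0<\gamma<\min(1,\pi/\alpha)$. In $\Lambda$ near $A$ we have $\zeta_A-z=O(|z|^{1+\gamma})$ and $\nabla(\zeta_A-z)=O(|z|^\gamma)$. In the smooth case,
\[
\zeta_A=z+Q_A(z)+O_*(|z|^{1+2\gamma})
\]
with $Q_A$ as in \eqref{eq:Q}, and the error is $O_*(|z|^{1+2\pi/\alpha})$ if the corners are straight. The analogous statements hold at $B$, with $L-\bar z$ in place of $z$.
\end{lemma}

Expansions of this kind go back to Lehman \cite{Lehman} and Wigley \cite{Wigley}. A proof of this version is given in Appendix \ref{app:conf}.

From now on we do not order the angles, and we fix
\[
\mu=\min(\mu_\alpha,\mu_\beta)>\tfrac14,\qquad \tfrac12<\gamma<\min(1,2\mu).
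\]
We put $\nu=2\mu$ in the smooth case with straight corners, and $\nu=\gamma$ otherwise. Thus
\begin{equation}\label{eq:nu}
\gamma\le\nu\le2\mu,\qquad \nu+\gamma<2\mu+1 .
\end{equation}
At both corners the first two estimates of Lemma \ref{lem:conf} hold with $\nu$ in place of $\gamma$, and in the smooth case the error in the expansion is $O_*(d^{1+\nu+\gamma})$.

Let $\vartheta$ be a smooth function of $\theta$, equal to $1$ for $\theta\le\theta_0/3$ and to $0$ for $\theta\ge2\theta_0/3$, and let $\Lambda'=\{\theta_0/3\le\theta\le2\theta_0/3\}$. We take $\theta_0$ so small that $\alpha\theta_0<\delta_\alpha$ and $\beta\theta_0<\delta_\beta$. By Lemma \ref{lem:conf} and \eqref{eq:D}, on $\Lambda'$ we have
\begin{equation}\label{eq:lens}
y\asymp d,\qquad \Im\zeta_V\asymp|\zeta_V|\gtrsim d,\qquad |\nabla\vartheta|+|\nabla\log\zeta_V|\lesssim d^{-1},\qquad V=A,B .
\end{equation}

\subsection{Quasimode analysis}
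Let $k$ be large, $\sigma=\sigma_k$ and $\tau=(-1)^{k-1}$. Formula \eqref{eq:sigma} says that $\sigma L=\pi(k-1)+\chi_\alpha+\chi_\beta$, which gives the matching condition $P_\alpha(\sigma z)=\tau\overline{P_\beta(\sigma(L-\bar z))}$. Define
\begin{equation}\label{eq:G}
\begin{gathered}
G=\Phi_\alpha(\sigma\zeta_A)+\tau\overline{\Phi_\beta(\sigma\zeta_B)}+\vartheta H,\qquad U_k=\Re G,\\
H=P_\alpha(\sigma z)-P_\alpha(\sigma\zeta_A)-\tau\overline{P_\beta(\sigma\zeta_B)} .
\end{gathered}
\end{equation}
Reflecting the domain and exchanging the corners replaces $G$ by $\tau\bar G$. It is therefore enough to carry out local estimates away from $B$.

Near $A$, the function $G$ is the sum of $\Phi_\alpha(\sigma\zeta_A)$, of $\vartheta\,(P_\alpha(\sigma z)-P_\alpha(\sigma\zeta_A))$, and of $\tau$ times the conjugate of $\Phi_\beta(\sigma\zeta_B)-\vartheta P_\beta(\sigma\zeta_B)$. Each of these is bounded and has finite Dirichlet integral, by Theorem \ref{thm:model} and Lemma \ref{lem:conf}. Hence $U_k\in H^1(\Omega)$. On $S$,
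\begin{equation}\label{eq:trace}
U_k=\cos(\sigma s-\chi_\alpha)+R_\alpha(\sigma\zeta_A)+\tau R_\beta(\sigma\zeta_B),\qquad\text{so}\quad\|U_k\|^2=\frac L2+O(\sigma^{-1}).
\end{equation}
Here and below $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(S)$. For real $u,v\in H^1(\Omega)$ put
\[
E(u,v)=\int_\Omega\nabla u\cdot\nabla v,\qquad \|v\|_\sigma^2=\|v\|^2+\sigma^{-1}E(v,v).
\]
The \emph{defect} of $U_k$ and its norm are
\begin{equation}\label{eq:defect}
\df_k(v)=E(U_k,v)-\sigma_k(U_k,v),\qquad \varepsilon_k=\sup_{v\ne0}\frac{|\df_k(v)|}{\|v\|_{\sigma_k}} .
\end{equation}

\begin{lemma}\label{lem:quasi}
We have
\begin{equation}\label{eq:green}
\df_k(v)=4\Re\int_\Omega\db G\,\partial v+\int_Sgv\,\dr s,
\end{equation}
where $\db G=H\db\vartheta+\ir\sigma\vartheta P_\alpha(\sigma z)\db z$ and
\begin{equation}\label{eq:g}
\sigma^{-1}g=(\zeta_A'(s)-1)R_\alpha(\sigma\zeta_A)+\tau(|\zeta_B'(s)|-1)R_\beta(\sigma\zeta_B).
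\end{equation}
Moreover $\varepsilon_k\to0$, and in the smooth case $\varepsilon_k^2\lesssim(k^{1-2\nu}+k^{-2\mu})\log k$.
\end{lemma}

\begin{proof}
If $v$ vanishes near $A$ and $B$, Stokes' formula gives
\[
E(\Re G,v)=4\Re\int_\Omega\db G\,\partial v+\oint_{\partial\Omega}v\,\dr(\Im G).
\]
All terms are conformally invariant, so this can be checked in the strip $\log\zeta_A(\Omega)$, where $G$ is $C^1$ up to the boundary. By Theorem \ref{thm:model}(i), $\Im G=0$ on $\W$ and $(\Im\Psi_\alpha)'=R_\alpha$ on the positive axis. This gives \eqref{eq:green} with $g=\partial_s\Im G-\Re G$, which is \eqref{eq:g}. Such $v$ are dense in $H^1(\Omega)$, and the estimates below extend the identity to all $v$.

By \eqref{eq:dbarz}, the term $\ir\sigma\vartheta P_\alpha(\sigma z)\db z$ has $L^2(\Omega)$ norm $o(\sigma^{-1/2})$, and $O(\sigma^{1/2-N})$ in the smooth case. On $\Lambda'$ near $A$ we have $|P_\alpha(\sigma z)-P_\alpha(\sigma\zeta_A)|\lesssim\sigma d^{1+\nu}\er^{-c\sigma d}$. There we also have $|P_\beta(\sigma\zeta_B)|\lesssim d\,\er^{-c\sigma}$, since $|\zeta_B|$ grows like a negative power of $d$. On $\Lambda'$ away from the corners, $H=O(\er^{-c\sigma})$. Thus
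\begin{equation}\label{eq:Hbound}
|H\db\vartheta|\lesssim\sigma d^\nu\er^{-c\sigma d}+\er^{-c\sigma},\qquad \|H\db\vartheta\|_{L^2(\Omega)}\lesssim\sigma^{-\nu}.
\end{equation}
The first integral in \eqref{eq:green} therefore contributes $o(1)$ to $\varepsilon_k$, and $O(\sigma^{1/2-\nu})$ in the smooth case.

Now let $s\le2L/3$ and $x=\sigma s$. Define
\[
w_t(x)=x^{-3/4}\quad(x\le1),\qquad w_t(x)=x^{t-\mu-1}\quad(x>1).
\]
The first term in \eqref{eq:g} is $O(s^\nu(1+x)^{-1-\mu})$. By \eqref{eq:D},
\begin{equation}\label{eq:zetaB}
|\zeta_B'|=\frac{\mu_\alpha}{\mu_\beta}\,\frac{\zeta_A'}{\zeta_A}\,\zeta_B\gtrsim s^{-1},
\end{equation}
so the second term is $O(\sigma^{-1-\mu_\beta}s^{\mu_\alpha-1})=O(\sigma^{-2\mu}x^{\mu-1})$. Since $\mu>1/4$, $\nu\le2\mu$ and $x\lesssim\sigma$, we obtain
\begin{equation}\label{eq:gbound}
\sigma^{-1}g=O(\sigma^{-\nu}w_\nu(x)),\quad\text{with $O_*$ in place of $O$ in the smooth case.}
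\end{equation}
Apply the Poincar\'e and trace inequalities in the coordinate $z$, on a thin triangle of fixed shape with base $(0,1/\sigma)$. After scaling they give
\[
\Big(\sigma\int_0^{1/\sigma}|v|^5\,\dr s\Big)^{1/5}\lesssim\sigma^{1/2}\|v\|_\sigma .
\]
As $x^{-3/4}\in L^{5/4}(0,1)$, H\"older's inequality for $x\le1$ and the Cauchy--Schwarz inequality for $x>1$ yield
\[
\int_0^{2L/3}|gv|\,\dr s\lesssim\sigma^{1/2-\nu}\big(1+\|w_\nu\|_{L^2(1,\sigma L)}\big)\|v\|_\sigma .
\]
It remains to note that $\|w_\nu\|^2_{L^2(1,\sigma L)}\lesssim(1+\sigma^{2\nu-2\mu-1})\log\sigma$ and that $\nu>1/2$.
\end{proof}

\section{Completeness of quasimodes via the Fredholm index}\label{sec:compl}
\subsection{An abstract result}
We call a bounded operator \emph{semi-Fredholm} if its kernel is finite-dimensional and its range is closed. Its index is the dimension of the kernel minus the codimension of the range, and may be $-\infty$. This class and the index are preserved by compact perturbations and by perturbations of sufficiently small norm \cite[Theorems IV.5.17 and IV.5.26]{Kato}. In particular, the index is constant along a norm-continuous path of semi-Fredholm operators.

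\begin{theorem}\label{thm:abstract}
Let $\{\sigma_k\}$ be an arithmetic progression with step $\pi/L$. Let $U_k\in H^1(\Omega)$, $k\ge1$, be real functions such that $\|U_k\|$ has a finite positive limit and the numbers $\varepsilon_k$ in \eqref{eq:defect} tend to zero. Then $\mathbf U\colon\{c_k\}\mapsto\sum c_kU_k|_S$ is a semi-Fredholm operator from $\ell^2$ to $L^2(S)$. If its index is zero, then $\lambda_k-\sigma_k\to0$ and $|(U_k,u_k)|-\|U_k\|\to0$.
\end{theorem}

\begin{proof}
Write $U_k=\sum_j\sa_{jk}u_j+U_k^0$, where $\sa_{jk}=(U_k,u_j)$ and $U_k^0|_S=0$. This decomposition is orthogonal for both $E$ and $(\cdot,\cdot)$. For large $k$ put
\[
\rho_{jk}=\df_k(u_j)=(\lambda_j-\sigma_k)\sa_{jk},\qquad \sbb_{jk}=\rho_{jk}\Big(\frac{\sigma_k}{\sigma_k+\lambda_j}\Big)^{1/2}.
\]
Computing the norm of $\df_k$ in this decomposition, we get
\begin{equation}\label{eq:parseval}
\sum_j\sbb_{jk}^2+\sigma_kE(U_k^0,U_k^0)=\varepsilon_k^2 .
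\end{equation}
Let $I_k=[\sigma_k-\frac\pi{2L},\sigma_k+\frac\pi{2L})$, and let $\Pi_k$ be the orthogonal projection in $L^2(S)$ onto the span of those $u_j$ for which $\lambda_j\in I_k$. If $\lambda_j\notin I_k$, then $\sa_{jk}=\sbb_{jk}t_{jk}$ with
\[
t_{jk}^2=\frac{\sigma_k+\lambda_j}{\sigma_k(\lambda_j-\sigma_k)^2}\le\frac2{(\lambda_j-\sigma_k)^2}+\frac1{\sigma_k|\lambda_j-\sigma_k|}.
\]
The sum of the right-hand side over all $k$ with $\sigma_k\ge1$ and $\lambda_j\notin I_k$ is bounded uniformly in $j$. Apply the Cauchy--Schwarz inequality in $k$ and then sum over $j$. For large $n$ this gives
\[
\Big\|\sum_{k\ge n}c_k(1-\Pi_k)U_k\Big\|^2\lesssim\sum_{k\ge n}\varepsilon_k^2|c_k|^2 .
\]
Hence $\mathbf U$ is a compact perturbation of $\mathbf U_n\colon\{c_k\}\mapsto\sum_{k\ge n}c_k\Pi_kU_k$. The vectors $\Pi_kU_k$ are mutually orthogonal, and $\|U_k-\Pi_kU_k\|\to0$. So for large $n$ the operator $\mathbf U_n$ is semi-Fredholm, with index
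\[
n-1-\#\Big\{j:\lambda_j<\sigma_n-\frac\pi{2L}\Big\}-\sum_{k\ge n}(\operatorname{rank}\Pi_k-1).
\]
The terms of the last sum are non-negative integers. If the index is zero, they all vanish once $n$ is large enough, and then exactly $n-1$ eigenvalues lie to the left of $I_n$. Thus for $k\ge n$ the only eigenvalue in $I_k$ is $\lambda_k$. Consequently $|\sa_{kk}|=\|\Pi_kU_k\|$ and $|\lambda_k-\sigma_k|=|\rho_{kk}/\sa_{kk}|\lesssim\varepsilon_k$.
\end{proof}

\subsection{Computation of the index}
We apply this to the quasimodes \eqref{eq:G}, setting $U_k=0$ for the finitely many small $k$.

\begin{proposition}\label{prop:index}
The operator $\mathbf U$ has index zero. Hence $\lambda_k=\sigma_k+o(1)$.
\end{proposition}

\begin{proof}
Let $\mathbf V_{\alpha,\beta}\colon\ell^2\to L^2(0,L)$ be the operator with columns
\[
V_k(s)=\cos(\sigma_ks-\chi_\alpha)+R_\alpha\Big(\frac{\pi ks}L\Big)+(-1)^{k-1}R_\beta\Big(\frac{\pi k(L-s)}L\Big),\qquad k\ge1 .
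\]
The first term equals $\cos(\pi ks/L+\psi(s))$, where the affine function $\psi$ is independent of $k$ and continuous in the angles. The kernel $(1+ks)^{-1}$ defines a bounded operator from $\ell^2$ to $L^2(0,L)$, by the Schur test with weights $k^{-1/2}$ and $s^{-1/2}$. In view of Theorem \ref{thm:model}(iv), $\mathbf V_{\alpha,\beta}$ is bounded and norm-continuous in $(\alpha,\beta)\in(0,2\pi)^2$.

For large $k$ we have
\[
|R_\alpha(\sigma_k\zeta_A(s))-R_\alpha(\pi ks/L)|\lesssim\frac{s^\gamma+k^{-1}}{1+ks}.
\]
For $s\le L/2$ this follows from Lemma \ref{lem:conf} and the mean value theorem, and for $s>L/2$ both terms on the left are $O(1/k)$. The right-hand side is a Hilbert--Schmidt kernel. The same argument applies at $B$, so $\mathbf U-\mathbf V_{\alpha,\beta}$ is compact by \eqref{eq:trace}.

Every pair $(\alpha,\beta)\in(0,2\pi)^2$ occurs at the ends of a side of length $L$ of some polygon. By Lemma \ref{lem:quasi} and Theorem \ref{thm:abstract}, all the operators $\mathbf V_{\alpha,\beta}$ are therefore semi-Fredholm, and so they have the same index. For $\alpha=\beta=\pi/2$ the columns are $\cos(\pi(k-1)s/L)$, and the operator is invertible.
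\end{proof}

\section{Beyond the second term}\label{sec:three}
Throughout this section we are in the smooth case.

\subsection{Approximation by the Rayleigh quotient}
An estimate of Kato--Temple type would compare $\lambda_k$ with the Rayleigh quotient of $U_k$ up to $O(\varepsilon_k^2)$. This is too crude for \eqref{eq:three}. We gain a factor $1/k$ by using the following bound.

\begin{lemma}\label{lem:entries}
For large $k$ and $k/2\le j\le2k$ we have $|\df_k(U_j)|\lesssim k^{-\nu}$.
\end{lemma}

\begin{proof}
By \eqref{eq:lens} and Theorem \ref{thm:model}, $|\nabla U_j|\lesssim d^{-1}$ on $\Lambda'$. By \eqref{eq:Hbound}, the term $H\db\vartheta$ then contributes $O(\sigma^{-\nu})$ to \eqref{eq:green}. Taking $v=U_j$ in the definition of $\varepsilon_j$ gives $E(U_j,U_j)\lesssim\sigma$. So the term containing $\db z$ contributes $O(\sigma^{1-N})$, which is negligible.

To treat the integral over $S$, fix a smooth $\eta(s)$ equal to $1$ for $s\le L/3$, with $\eta(s)+\eta(L-s)=1$. It suffices to consider $\eta g$. Observe that if $f=O_*(w_t)$ with $t<2\mu+1$, then
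\begin{equation}\label{eq:osc}
\Big|\int_0^\infty f(x)\cos(qx-\chi_\alpha)\,\dr x\Big|+\int_0^\infty\frac{|f(x)|\,\dr x}{(1+x)^{1+\mu}}\le C\qquad\text{for }\tfrac13\le q\le3 .
\end{equation}
For the first integral, split off a neighbourhood of zero and integrate the rest by parts sufficiently many times. The second converges because $t-2\mu-2<-1$. On the support of $\eta$, \eqref{eq:trace} gives $U_j=\cos(qx-\chi_\alpha)+O((1+x)^{-1-\mu})$ with $q=\sigma_j/\sigma_k$. The lemma now follows from \eqref{eq:gbound}.
\end{proof}

\begin{lemma}\label{lem:rayleigh}
We have $r(k)=2\,\df_k(U_k)+O(k^{-\nu-\gamma}\log k)$.
\end{lemma}

\begin{proof}
We use the notation of the proof of Theorem \ref{thm:abstract}. Fix a large $k$, and put
\[
\varepsilon=\max_{k/2\le j\le2k}\varepsilon_j,\qquad n_j=\max\Big(0,\frac k2-|j-k|\Big),\qquad m=\max_jn_j|\rho_{jk}| .
\]
Let $n_j>0$. By Proposition \ref{prop:index} and Theorem \ref{thm:abstract}, we have $|\sa_{jj}|\gtrsim1$ and $|\lambda_i-\sigma_j|\asymp|i-j|$ for all $i\ne j$. Consider the identity
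\[
\sa_{jj}\rho_{jk}=\df_k(U_j)-E(U_k^0,U_j^0)-\sum_{i\ne j}\frac{\rho_{ik}\rho_{ij}}{\lambda_i-\sigma_j}.
\]
By \eqref{eq:parseval}, the second term on the right is $O(\varepsilon^2/k)$. If $|i-j|\le n_j/2$, then $n_i\ge n_j/2$, so $|\rho_{ik}|\le2m/n_j$. By \eqref{eq:parseval} and the Cauchy--Schwarz inequality, these $i$ contribute $O(\varepsilon m/n_j)$ to the sum. The remaining $i$ contribute at most
\begin{equation}\label{eq:far}
C\sum_{|i-j|>n_j/2}|\sbb_{ik}\sbb_{ij}|\,\frac{k+i}{k|i-j|}\lesssim\frac{\varepsilon^2}{n_j}.
\end{equation}
Multiplying by $n_j$ and using Lemma \ref{lem:entries}, we find $m\lesssim k^{1-\nu}+\varepsilon m+\varepsilon^2$. Since $\varepsilon\to0$, the middle term can be absorbed. Hence
\[
|\rho_{ik}|\lesssim k^{-\nu}+\varepsilon^2/k\qquad\text{for }|i-k|\le k/4 .
\]
Use this bound for $|i-k|\le k/4$, and \eqref{eq:far} with $j=k$ for the other $i$. We obtain
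\[
\df_k(U_k)-(\lambda_k-\sigma_k)\|U_k\|^2=\sum_{i\ne k}(\lambda_i-\lambda_k)\sa_{ik}^2+E(U_k^0,U_k^0)=O\big(k^{-2\nu}\log k+\varepsilon^2/k\big).
\]
By Lemma \ref{lem:quasi} and \eqref{eq:nu}, the right-hand side is $O(k^{-\nu-\gamma}\log k)$. Finally, $\|U_k\|^2=L/2+O(1/k)$ and $\df_k(U_k)=O(k^{-\nu})$.
\end{proof}

\subsection{The contribution of a corner}
For $V=A,B$ put $Q_{V,\sigma}(\zeta)=\sigma Q_V(\zeta/\sigma)$.

\begin{lemma}\label{lem:corner}
We have
\[
\df_k(U_k)=-J_\alpha[Q_{A,\sigma}]-J_\beta[Q_{B,\sigma}]-\pi\tau a_\alpha a_\beta D\sigma^{-\mu_\alpha-\mu_\beta}+O(\sigma^{-\nu-\gamma}).
\]
\end{lemma}

\begin{proof}
We take $v=U_k$ in \eqref{eq:green} and compute the contribution of $A$.

\emph{The integral over $\Omega$.} As in Lemma \ref{lem:entries}, the term containing $\db z$ is negligible. By \eqref{eq:Hbound}, so is the part of $\Lambda'$ away from the corners. Near $A$ we use the conformal variable $\omega=\sigma\zeta_A$, in which $\Lambda'$ is a sector. By Lemma \ref{lem:conf},
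\[
\sigma z=\omega-Q_{A,\sigma}(\omega)+O(\sigma^{-\nu-\gamma}|\omega|^{1+\nu+\gamma}),\qquad Q_{A,\sigma}(\omega)=O(\sigma^{-\nu}|\omega|^{1+\nu}).
\]
Consequently, on $\Lambda'$ near $A$,
\begin{align*}
H&=-Q_{A,\sigma}P_\alpha'(\omega)+O(\sigma^{-\nu-\gamma}|\omega|\er^{-c|\omega|})+O(d\,\er^{-c\sigma}),\\
2\partial_\omega U_k&=\Phi_\alpha'(\omega)+O(\sigma^{-\gamma})+O(\sigma^{-\mu_\alpha-\mu_\beta}|\omega|^{\mu_\alpha-1}).
\end{align*}
In each line the last error comes from the terms of \eqref{eq:G} containing $\zeta_B$. Since $|\db_\omega\vartheta|\lesssim|\omega|^{-1}$ and $\mu_\alpha+\mu_\beta>\gamma$, the contribution is, up to $O(\sigma^{-\nu-\gamma})$,
\begin{equation}\label{eq:interior}
-2\Re\iint\db_\omega\vartheta\;Q_{A,\sigma}P_\alpha'\Phi_\alpha'=-\Im\int_\ell Q_{A,\sigma}P_\alpha'\Phi_\alpha'\,\dr\omega .
\end{equation}
Here the area integral has been extended to the infinite sector, at an exponentially small cost. The equality is Stokes' formula, because $Q_{A,\sigma}P_\alpha'\Phi_\alpha'$ is holomorphic.

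\emph{The integral over $S$.} Let $\eta$ be as in the proof of Lemma \ref{lem:entries}, and let $x=\sigma s$. On the support of $\eta$,
\[
R_\alpha(\sigma\zeta_A)-R_\alpha(x)=O_*(s^\gamma(1+x)^{-1-\mu}),\qquad R_\beta(\sigma\zeta_B)=O(\sigma^{-1-\mu}).
\]
Hence $U_k-\phi_\alpha(x)=O(\sigma^{-\gamma}(1+x)^{\gamma-1-\mu})$. By \eqref{eq:gbound} and \eqref{eq:nu}, replacing $U_k$ by $\phi_\alpha(x)$ in $\int\eta gU_k\,\dr s$ costs $O(\sigma^{-\nu-\gamma})$.

By Lemma \ref{lem:conf}, the first term in \eqref{eq:g} is $Q_{A,\sigma}'(x)R_\alpha(x)+O_*(s^{\nu+\gamma}(1+x)^{-1-\mu})$. By \eqref{eq:D}, \eqref{eq:zetaB} and Theorem \ref{thm:model}(iv), the second is
\[
\sigma^{-1-\mu_\beta}s^{\mu_\alpha-1}\big(-\tau a_\beta\mu_\alpha D+O_*(s^\gamma+\sigma^{-\gamma})\big).
\]
As $\nu\le2\mu$ and $x\lesssim\sigma$, it follows that $\sigma^{-1}g=g_0(x)+O_*(\sigma^{-\nu-\gamma}w_{\nu+\gamma}(x))$, where
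\[
g_0(x)=Q_{A,\sigma}'(x)R_\alpha(x)-\tau a_\beta\mu_\alpha D\sigma^{-\mu_\alpha-\mu_\beta}x^{\mu_\alpha-1}.
\]
By \eqref{eq:osc},
\[
\int_S\eta gU_k\,\dr s=\int_0^\infty\eta(x/\sigma)g_0\phi_\alpha\,\dr x+O(\sigma^{-\nu-\gamma}).
\]
We now remove the cut-off. The function $(1-\eta(x/\sigma))g_0$ is supported in $x\ge\sigma L/3$. Its integral against $\cos(x-\chi_\alpha)$ is $O(\sigma^{-\infty})$, by integration by parts. Its integral against $R_\alpha$ is $O(\sigma^{-1-2\mu})$, as one sees by returning to the variable $s$. By the first identity of Proposition \ref{prop:int} and $\alpha\mu_\alpha=\pi/2$,
\[
\int_S\eta gU_k\,\dr s=\int_0^\infty Q_{A,\sigma}'R_\alpha\phi_\alpha\,\dr x-\frac\pi2\tau a_\alpha a_\beta D\sigma^{-\mu_\alpha-\mu_\beta}+O(\sigma^{-\nu-\gamma}).
\]
Add \eqref{eq:interior} and the corresponding terms at $B$. The constant $D$ is unchanged when the corners are exchanged, so the lemma follows.
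\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}
By \eqref{eq:Q} and \eqref{eq:J},
\[
J_\alpha[Q_{A,\sigma}]=\begin{cases}
b_A\sigma^{-1}J_\alpha(1)+c_A\sigma^{-2\mu_\alpha}J_\alpha(2\mu_\alpha),&\alpha\ne\pi,\\[2pt]
\sigma^{-1}\big(b_AJ_\pi'(1)+(c_A-b_A\log\sigma)J_\pi(1)\big),&\alpha=\pi .
\end{cases}
\]
In both cases Proposition \ref{prop:int} gives $-2J_\alpha[Q_{A,\sigma}]=T_A(\sigma)$. Lemmas \ref{lem:rayleigh} and \ref{lem:corner} therefore yield \eqref{eq:three} with the error $O(k^{-\nu-\gamma}\log k)$. The logarithm is removed by slightly increasing $\gamma$. \qed

\section{General walls and Dirichlet conditions}\label{sec:general}
\subsection{Proof of Theorem \ref{thm:main}}\label{ss:mono}
We remove the regularity assumption on the walls by domain monotonicity, as in \cite[Section 5.3]{LPPS}, where the idea is credited to L.~Buhovski. In suitable Cartesian coordinates centred at $A$, the domain is locally $\{x_2>f(x_1)\}$, with $f$ Lipschitz and $\W$ lying over $x_1<0$. The derivative $f'(0-)$ exists. Given $\epsilon>0$, take a cut-off $0\le\eta\le1$ equal to $1$ near zero, with support so small that $|f(x_1)-f'(0-)x_1|\le\epsilon|x_1|$ on its negative part. For $x_1<0$ replace $f$ by
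\[
f_\pm=(1-\eta)f+\eta\,\big(f'(0-)x_1\mp\epsilon|x_1|\big),
\]
and do the same at $B$. We obtain simply connected Lipschitz domains $\Omega_-\subset\Omega\subset\Omega_+$ with the same sloshing surface. Their walls are straight near the corners, and their angles differ from $\alpha,\beta$ by $O(\epsilon)$.

Restricting a function to a smaller domain decreases its Dirichlet integral and preserves its trace on $S$. So $\lambda_k(\Omega_-)\le\lambda_k(\Omega)\le\lambda_k(\Omega_+)$ by the min-max principle. Proposition \ref{prop:index} applies to $\Omega_\pm$ and gives $\limsup|r(k)|\le C\epsilon$. Let $\epsilon\to0$. \qed

\subsection{Proof of Theorem \ref{thm:mixed}}
Moving a Dirichlet part of the wall outwards lowers the eigenvalues, since trial functions can be extended by zero. Choosing the appropriate sign in $f_\pm$ at each corner, we may thus assume that the walls are straight near the corners.

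At a Dirichlet corner we use the solution $\Phi_\alpha^D$ of Subsection \ref{ss:dir}, whose plane wave has the phase $\frac\pi4(1+\mu_\alpha)$. Let $\Phi_V$, $P_V$ and $\chi_V$ be the model solution, plane wave and phase chosen at $V$, and put $\sigma_kL=\pi(k-1)+\chi_A+\chi_B$. This is the expression in the theorem. Since the Neumann angles are less than $\pi$, we can fix $\gamma>1/2$ so close to $1/2$ that $\Phi_V-\vartheta P_V=O(|\zeta|^{-\gamma})$ at infinity for both corners.

Let $\eta_V$ be a real cut-off, equal to $1$ near $V$ and supported in a small neighbourhood of $V$. Replace \eqref{eq:G} by
\[
G=\vartheta P_A(\sigma z)+\eta_A\big(\Phi_A(\sigma\zeta_A)-\vartheta P_A(\sigma\zeta_A)\big)+\tau\eta_B\overline{\big(\Phi_B(\sigma\zeta_B)-\vartheta P_B(\sigma\zeta_B)\big)} .
\]
Then $\Re G=0$ on the Dirichlet arcs and $\Im G=0$ on the Neumann arcs. Hence \eqref{eq:green} holds, with $g=\partial_s\Im G-\Re G$, for all $v$ vanishing on the Dirichlet arcs. The terms of $\db G$ and $g$ which contain derivatives of $\eta_V$ are $O(\sigma^{-\gamma})$. The other terms of $\db G$ are estimated as in Lemma \ref{lem:quasi}, and those of $g$ are $O(\sigma^{1-\gamma}(1+\sigma d)^{-1})$. Therefore $\varepsilon_k\to0$.

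Theorem \ref{thm:abstract} holds with the same proof for the subspace of $H^1(\Omega)$ defined by the Dirichlet conditions. The proof of Proposition \ref{prop:index} also applies. We keep the type of each corner and move both angles to $\pi/2$ within their admissible ranges. At the end of this path the columns are $\sin(\sigma_ks)$ or $\cos(\sigma_ks)$, $k\ge1$. They form the full system of eigenfunctions of $-\dr^2/\dr s^2$ on $(0,L)$ with the corresponding conditions at the ends. So the index is zero. \qed

\appendix
\section{Proof of Theorem \ref{thm:model}}\label{app:model}
In this appendix and the next we drop the subscript $\alpha$; in particular, $\mu=\mu_\alpha$.

\subsection{An auxiliary function}
We write Peters' auxiliary function as a Fourier integral, of the kind familiar from the Malyuzhinets and double sine functions. For $|\arg p|<\alpha+\pi/2$ let
\begin{equation}\label{eq:K}
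\log K(p)=\int_{\Im\xi=\gamma}\frac{p^{\ir\xi}\,\dr\xi}{4\xi\sinh(\alpha\xi)\cosh(\pi\xi/2)} .
\end{equation}
Then $\log K(\bar p)=\overline{\log K(p)}$, and $\log K(p)=O(|p|^{-\gamma})$ in closed subsectors. Moving the line of integration to $\Im\xi=-\gamma$, across the double pole at zero, we get
\begin{equation}\label{eq:Kinv}
\log K(p)=\mu\log p+\log K(1/p).
\end{equation}
Summing residues in the upper half-plane gives, for $p>1$,
\[
\int_{\Im\xi=\gamma}\frac{p^{\ir\xi}\,\dr\xi}{2\xi\sinh\alpha\xi}=-\log(1+p^{-2\mu}),\qquad
\int_{\Im\xi=\gamma}\frac{p^{\ir\xi}\,\dr\xi}{2\xi\cosh(\pi\xi/2)}=-2\ir\arctan\frac1p .
\]
Hence, for $|\arg p|<\alpha$ and $|\arg p|<\pi/2$ respectively,
\begin{equation}\label{eq:Kfun}
K(\er^{\ir\pi/2}p)K(\er^{-\ir\pi/2}p)=\frac1{1+p^{-2\mu}},\qquad (p-\ir)K(\er^{\ir\alpha}p)=(p+\ir)K(\er^{-\ir\alpha}p).
\end{equation}
The second identity continues $K_+(p):=K(\er^{\ir\alpha}p)$ meromorphically to the sector
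\[
-\tfrac\pi2-\alpha-3\delta\le\arg p\le\tfrac\pi2+3\delta .
\]
Its only pole there is $\er^{\ir\pi/2}$, and
\begin{equation}\label{eq:Kas}
K_+(p)=1+O(|p|^{-\gamma})\quad(p\to\infty),\qquad K_+(p)=\ir p^\mu(1+O(|p|^\gamma))\quad(p\to0).
\end{equation}

The residue of $K_+(p)/p$ at the pole is $2K(p_0)$, where $p_0=\er^{\ir(\pi/2-\alpha)}$. By \eqref{eq:Kinv}, $\arg K(p_0)=\frac\mu2(\frac\pi2-\alpha)=-\chi$. To find the modulus, put $p=\er^{\ir(\alpha-t)}$ in the first identity \eqref{eq:Kfun} and let $t\downarrow0$. By the second identity, the left-hand side is asymptotic to $2\ir|K(p_0)|^2/t$. The right-hand side is asymptotic to $\ir/(2\mu t)$. Therefore
\begin{equation}\label{eq:res}
2\sqrt\mu\,K(p_0)=\er^{-\ir\chi}.
\end{equation}

\subsection{Robin--Neumann problem}\label{ss:neu}
Define
\begin{equation}\label{eq:Phi}
\Phi(\zeta)=\frac{\sqrt\mu}{2\pi\ir}\int_{\mathcal C}K_+(p)\,\er^{p\zeta}\,\frac{\dr p}p .
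\end{equation}
The contour $\mathcal C$ consists of the rays $\arg p=-\arg\zeta\pm(\pi/2+2\delta)$, $|p|\ge\rho$, joined by an arc of radius $\rho>1$ traversed anticlockwise. By Cauchy's theorem it can be kept fixed when $\zeta$ varies slightly, so $\Phi$ is holomorphic.

For $\zeta=r\er^{\ir\alpha}$, the substitution $p\mapsto\er^{-\ir\alpha}p$ makes the contour symmetric about the real axis and turns the integrand into $K(p)\er^{pr}/p$. So $\Phi(\zeta)$ is real. The integral for $\Phi'-\ir\Phi$ contains $(p-\ir)K_+(p)/p$, which is real for $p>0$ by \eqref{eq:Kfun}. So $\Phi'-\ir\Phi$ is real for $\zeta>0$. This proves (i).

For small $\zeta$ take $\rho=1/|\zeta|$. Then (ii) follows from \eqref{eq:Kas}.

For large $\zeta$ shrink $\rho$ to $1/|\zeta|$. The pole is crossed when $\arg\zeta<2\delta$, and by \eqref{eq:res} it contributes $P(\zeta)$. If $\arg\zeta$ is close to $2\delta$, we first tilt the upper ray away from the pole; there $P$ is exponentially small, so the direction of the tilt is immaterial. On the new contour $K_+(p)=\ir p^\mu+O(|p|^{\mu+\gamma})$. Thus (iii) follows from Hankel's formula
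\[
\frac1{2\pi\ir}\int_{\mathcal C}p^{\mu-1}\er^{p\zeta}\,\dr p=\frac{\zeta^{-\mu}}{\Gamma(1-\mu)} .
\]

Let $\Psi^*(\zeta)=\overline{\Psi(\bar\zeta)}$. By (i),
\begin{equation}\label{eq:R}
R=\frac{\Psi+\Psi^*}2=\frac{(\Psi-\Psi^*)'}{2\ir}.
\end{equation}
This continues $R$ holomorphically to $|\arg\zeta|<\delta$. Together with (ii) and (iii), it gives the estimates in (iv), on the whole sector $|\arg\zeta|\le\delta/2$. For $\alpha=\pi/2$, \eqref{eq:Kfun} and \eqref{eq:Kas} give $K_+(p)=p/(p-\ir)$, so $\Phi=\er^{\ir\zeta}$ and $R=0$.

Finally, let $\alpha$ range over a small complex neighbourhood of a real value, with $\gamma$ and $\delta$ fixed. The integral \eqref{eq:K} converges uniformly in smaller sectors, and \eqref{eq:Kinv}, \eqref{eq:Kfun} and \eqref{eq:res} persist by analytic continuation. Hence $\Phi(\zeta)$, $|\arg\zeta|\le\delta$, is holomorphic in $\alpha$, and the bounds above hold uniformly, with $\Re\mu$ in the exponents. The same is true of $R$, if $\Psi^*$ in \eqref{eq:R} is read as $\overline{\Psi_{\bar\alpha}(\bar\zeta)}$. Cauchy's estimate in $\alpha$ now gives the continuity asserted in (iv). \qed

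\subsection{Robin--Dirichlet problem}\label{ss:dir}
Following Peters, insert the factor $p^{-\mu}$ in \eqref{eq:Phi}. Subtract the constant $\ir\sqrt\mu$ from the result, and call the difference $\Phi^D$. The condition on the positive axis is unchanged. On the ray $\arg\zeta=\alpha$ the substitution produces the factor $\er^{\ir\alpha\mu}=\ir$, so $\Re\Phi^D=0$ there. Near zero, $\Phi^D=-\ir\sqrt\mu+O(|\zeta|^\mu)$.

The pole now contributes $P^D=\er^{-\ir\pi\mu/2}P$, which has the phase $\frac\pi4(1+\mu)$. Since $p^{-\mu}K_+(p)=\ir+O(|p|^\gamma)$, statement (iii) holds with the expansion replaced by $O(|\zeta|^{-\gamma})$. As before, $R^D=\Re(\Phi^D-P^D)$ is $O_*((1+x)^{-1-\gamma})$, and $(1+x)R^D$ is continuous in $\alpha$ with values in $L^\infty$. For $\alpha=\pi/2$ we get $\Phi^D=-\ir\er^{\ir\zeta}$ and $R^D=0$.

\section{Proof of Proposition \ref{prop:int}}\label{app:int}
\subsection{The Mellin transform}
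Let $f(r)=\Phi(r\er^{\ir\alpha})$. This function is real, and $f(r)=ar^{-\mu}+O_*(r^{-\mu-\gamma})$ at infinity. Put
\begin{align*}
F(t)&=\int_0^\infty f(r)r^{t-1}\,\dr r,&&0<\Re t<\mu,\\
M(t)&=\int_0^\infty\phi(x)x^{t-1}\,\dr x=\Gamma(t)\cos\Big(\frac{\pi t}2-\chi\Big)+\int_0^\infty R(x)x^{t-1}\,\dr x,&&0<\Re t<1+\mu .
\end{align*}
In the integral of $\Phi(\zeta)\zeta^{t-1}$, rotate the ray $\arg\zeta=\alpha$ to $\ell$. Then rotate the part containing $\Psi$ to the positive axis. This gives
\[
\er^{\ir\alpha t}F(t)=\Gamma(t)\er^{\ir(\pi t/2-\chi)}+\int_0^\infty\Psi(x)x^{t-1}\,\dr x .
\]
For real $t$ take real and imaginary parts, and integrate the latter by parts using $(\Im\Psi)'=R$. By analytic continuation,
\begin{equation}\label{eq:mellin}
M(t)=\cos(\alpha t)F(t),\qquad M(t+1)=-t\tan(\alpha t)M(t),\qquad0<\Re t<\mu .
\end{equation}
As $t\uparrow\mu$ we have $F(t)=a/(\mu-t)+O(1)$. Hence $M(\mu)=\alpha a$, which is the first identity of the proposition.

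Next we show that
\begin{equation}\label{eq:watson}
M(t)M(1-t)=\pi/2,
\end{equation}
which is the classical functional equation of a Fourier kernel. Write
\[
M(t)=\Gamma(t)\cos\Big(\frac{\pi t}2-\chi\Big)+R(0)\Gamma(t)+\int_0^\infty\big(R(x)-R(0)\er^{-x}\big)x^{t-1}\,\dr x .
\]
This continues $M$ to $\Re t>-\gamma$, with a simple pole at zero. By \eqref{eq:mellin}, $M(1)=0$. So $M(t)M(1-t)$ is holomorphic in a strip containing $0\le\Re t\le1$ in its interior. Since $t\tan\alpha t$ is even, \eqref{eq:mellin} shows that this product extends to an entire function of period one.

In the strip, the last two terms in the formula for $M$ decay exponentially as $|\Im t|\to\infty$; for the integral, rotate the ray by $\pm\delta/2$. The first term grows at most polynomially. Consequently
\[
M(t)M(1-t)=\frac{\pi(\sin\pi t+\sin2\chi)}{2\sin\pi t}+o(1)\to\frac\pi2,
\]
and \eqref{eq:watson} follows from Liouville's theorem.

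\subsection{Evaluation of the integrals}
Let $0<t<2\mu$. On the positive axis $\Phi'=\phi'+\ir\phi$ and $\Psi'=R'+\ir R$, so $\Im(\Phi'\Psi')=(\phi R)'$. Insert the factor $\er^{-\epsilon\zeta}$, rotate $\ell$ to the positive axis, integrate by parts and let $\epsilon\downarrow0$. We get
\[
\Im\int_\ell\zeta^{1+t}\Psi'\Phi'\,\dr\zeta=-(1+t)\int_0^\infty x^tR\phi\,\dr x .
\]
Thus $J(t)=\Im\int_\ell\zeta^{1+t}(\Phi')^2\,\dr\zeta$. Rotating $\ell$ to the ray $\arg\zeta=\alpha$, we obtain
\begin{equation}\label{eq:wall}
J(t)=\sin(\alpha t)\int_0^\infty r^{1+t}f'(r)^2\,\dr r,\qquad0<t<2\mu .
\end{equation}
As $t\uparrow2\mu$, the integral is $a^2\mu^2/(2\mu-t)+O(1)$. Hence $J(2\mu)=\alpha a^2\mu^2=\pi/(2\Gamma(-\mu)^2)$.

Suppose that $\alpha<\pi$, so that $t=1$ is allowed in \eqref{eq:wall}. By \eqref{eq:mellin} and \eqref{eq:watson},
\[
|F(\tfrac12+\ir\xi)|^2=\frac{\pi}{\cosh2\alpha\xi+\cos\alpha}.
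\]
The Plancherel formula for the Mellin transform gives
\[
J(1)=\frac{\sin\alpha}2\int_{\mathbb R}\frac{(\frac14+\xi^2)\,\dr\xi}{\cosh2\alpha\xi+\cos\alpha}=\frac18\Big(1+\frac{\pi^2-\alpha^2}{3\alpha^2}\Big)=\frac{\pi^2+2\alpha^2}{24\alpha^2}.
\]
Here we used the Taylor coefficients of orders zero and two, at $q=0$, of the standard integral
\[
\int_{\mathbb R}\frac{\cos qx\,\dr x}{\cosh x+\cos\alpha}=\frac{2\pi\sinh\alpha q}{\sin\alpha\,\sinh\pi q}.
\]

The oscillatory integral $\int_0^\infty x^tR\cos(x-\chi)\,\dr x$ occurring in \eqref{eq:J} equals $\Re\int_\ell\zeta^tRP\,\dr\zeta$. After this substitution all integrals in \eqref{eq:J} converge absolutely. By the last paragraph of Subsection \ref{ss:neu}, $J_\alpha(t)$ is therefore jointly real-analytic in $(\alpha,t)$ for $0<t<2\mu_\alpha+1$. So the formula for $J(1)$ extends to all $\alpha\in(0,2\pi)$.

Finally, regard $J$ as a function of $(\mu,t)$. We know that $J(\mu,1)=(2\mu^2+1)/12$ and $J(\mu,2\mu)=\pi/(2\Gamma(-\mu)^2)$. Differentiating both identities at $\mu=1/2$ gives
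\[
\partial_\mu J=\frac16,\qquad \partial_\mu J+2\partial_tJ=\frac14\,\frac{\Gamma'}{\Gamma}\Big(-\frac12\Big)=\frac{2-\gamma_E-\log4}4 .
\]
This yields the value of $J_\pi'(1)$. \qed

\section{Proof of Lemma \ref{lem:conf}}\label{app:conf}
We use the local form of the Kellogg--Warschawski theorem \cite[Section 3.3]{Pom}: a conformal map of a Jordan domain onto a half-plane is $C^{1,q}$, with non-zero derivative, up to any open boundary arc of class $C^{1,q}$, $0<q<1$, on which it is finite. It is smooth up to a smooth arc. In particular, this applies along $S$.

Place $A$ at the origin, with $S$ tangent to the positive axis. We may take $\gamma$ close to $\min(1,\pi/\alpha)$. The map $Z\mapsto Z^{\pi/\alpha}$ straightens the corner. Along each side, the direction of the tangent to the image curve is a Lipschitz function of $|Z|$. As a function of the new arc length it is thus H\"older continuous with exponent $\min(1,\alpha/\pi)$. So the image curve is $C^{1,q}$ with $q=\gamma\alpha/\pi$, and $X=\zeta_A^{\pi/\alpha}$ is a $C^{1,q}$ function of $Z^{\pi/\alpha}$ with non-zero derivative. This justifies the normalisation of $\zeta_A$ and gives $\dr\zeta_A/\dr Z=1+O(|Z|^\gamma)$. The first assertion follows, because $Z(z)$ is $C^2$ and is tangent to the identity at zero.

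If the corners are straight, then $z=Z$ near $A$. By the reflection principle, $X$ is a convergent real power series in $Z^{\pi/\alpha}$, which gives the assertion in this case.

In the general smooth case we use the following fact. Suppose that $e$ is holomorphic in $\Omega$ near $A$ and tends to zero at $A$. If $\Im e=O(|Z|^t)$ and $\Im e|_S=O_*(s^t)$ for some $t>0$, then $e=O_*(|Z|^t)$ in $\Lambda$. Indeed, the rescaled boundary Schauder estimates on the pieces $|Z|\asymp r$, away from $\W$, bound all derivatives of $\Im e$, and hence of $e$. The function $e$ itself is recovered by integration from $A$.

Let $h=\log(\zeta_A/Z)=O(|Z|^\gamma)$. We have
\[
\Im h=-\arg Z=-\tfrac12\kappa_Ss+O_*(s^2)\ \text{ on }S,\qquad
\Im h=\alpha-\arg Z=\tfrac12\kappa_\W|Z|+O(|Z|^2)\ \text{ on }\W .
\]
In particular, $h=O_*(|Z|^\gamma)$ in $\Lambda$. Put $Z_1=Z$ if $\alpha\ne\pi$ and $Z_1=Z\log Z$ if $\alpha=\pi$, and let
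\[
e=h-b_AZ_1+\tfrac\ir2\kappa_SZ .
\]
By the choice of $b_A$ in \eqref{eq:Q}, the linear terms of $\Im e$ cancel on both sides. So $\Im e$ is $O_*(s^{2\gamma})$ on $S$ and $O(|Z|^{2\gamma})$ on $\W$.

View $\Im e$ as a harmonic function of $X$ in a half-disc. Its values on the diameter are $O(|X|^m)$, where $m=2\gamma\alpha/\pi$. We have $m<1$ if $\alpha\le\pi/2$, and $1<m<2$ otherwise. The Poisson integral of these values is $O(|X|^m)$ in the first case. In the second case it is a real multiple of $\Im X$ plus $O(|X|^m)$, as one sees by subtracting $t^{-2}\Im X$ from the kernel $|t-X|^{-2}\Im X$. The difference between $\Im e$ and the Poisson integral vanishes on the diameter, so by reflection it is a multiple of $\Im X$ plus $O(|X|^2)$. Hence $\Im(e-c_AX)=O(|Z|^{2\gamma})$ for some real $c_A$, and we can take $c_A=0$ in the first case.

By the fact above, $e=c_AX+O_*(|Z|^{2\gamma})$ in $\Lambda$. Also $X=Z^{\pi/\alpha}\er^{\pi h/\alpha}=Z^{\pi/\alpha}+O_*(|Z|^{2\gamma})$. Therefore
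\[
\zeta_A=Z\er^h=Z\big(1+b_AZ_1-\tfrac\ir2\kappa_SZ+c_AZ^{\pi/\alpha}+O_*(|Z|^{2\gamma})\big).
\]
Substituting $Z=z+\frac\ir2\kappa_Sz^2+O_*(|z|^3)$ completes the proof. \qed

\section{Examples}\label{app:ex}
\subsection{Triangles, and the proof of Corollary \ref{cor:sharp}}
The first statement of the corollary is immediate from Theorem \ref{thm:three}. For a triangle with side $S$, the Schwarz--Christoffel formula gives
\[
s=\frac L{\mathrm B}\int_0^Xt^{\alpha/\pi-1}(1+t)^{-(\alpha+\beta)/\pi}\,\dr t,\qquad \zeta_A=\frac{\pi L}{\alpha\mathrm B}X^{\alpha/\pi},
\]
where $\mathrm B=\mathrm B(\alpha/\pi,\beta/\pi)$ is the value of the beta function. Expanding at $X=0$, we find
\[
c_A=\frac{\alpha(\alpha+\beta)}{\pi(\pi+\alpha)}\Big(\frac{\alpha\mathrm B}{\pi L}\Big)^{\pi/\alpha}.
\]
For $\beta<\alpha$, Theorem \ref{thm:three} therefore gives
\[
\lim_{k\to\infty}k^{\pi/\alpha}r(k)=-\frac{\alpha(\alpha+\beta)}{(\pi+\alpha)\,\Gamma(-\mu_\alpha)^2}\Big(\frac{\alpha\mathrm B}{\pi^2}\Big)^{\pi/\alpha}.
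\]
This is negative unless $\mu_\alpha\in\mathbb N$. \qed

\subsection{A partly filled circular canal}
Let $\Omega$ be a circular segment with chord $S$, so that $\alpha=\beta\in(0,\pi)$. Then $\kappa_S=0$, $\kappa_\W=2L^{-1}\sin\alpha$ and $\zeta_A(s)=Ls/(L-s)$. Hence $c_A=c_B=0$ and $D=L^{-\pi/\alpha}$. Writing $\Sigma_k=\sigma_kL=\pi(k-\frac12)-\frac{\pi^2}{4\alpha}$, we obtain for every $\epsilon>0$
\[
\lambda_kL=\Sigma_k-\frac{\pi^2+2\alpha^2}{6\alpha^2\,\Sigma_k}+\frac{(-1)^k\pi^2}{\alpha\,\Gamma(1-\frac\pi{2\alpha})^2}\,\Sigma_k^{-\pi/\alpha}+O(k^{-2+\epsilon}).
\]
For small $\epsilon$, the alternating term dominates the error exactly when the canal is more than half full.

\end{document}
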